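\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\f{\mathcal{F}}
\def\dd{\mathrm{d}}
\def\II{\mathrm{i}}
\def\ve{\varepsilon}
\def\Rea{\operatorname{Re}}
\def\rem{\noindent{\bf Remark. }}

\title{Local times of super-Brownian motion with general branching:\\ a stochastic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the total local time of one-dimensional super-Brownian motion and its spatial derivative solve an explicit stochastic differential equation with jumps. This holds for every branching mechanism for which the process dies out, in particular in the stable case, and, with one extra variable, for every finite initial measure. We also obtain the equation conjectured by Chapuy and Marckert for the density of ISE.
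\end{abstract}

\section{Introduction}

This paper studies the total local time $(L^x)_{x\in\R}$ of super-Brownian motion as a process in the space variable. For quadratic branching and an initial value $\alpha\delta_0$, Le Gall \cite{Mar} showed that $L$ together with its derivative is Markov on $[0,\infty)$. Le Gall and Perkins \cite{LP} then found the stochastic differential equation solved by this pair. Both papers rest on excursion theory for the Brownian snake. For stable branching, Chen and Hong \cite{CH} proved that the derivative is c\`adl\`ag and discontinuous, and Hong, Yang and Zhang \cite{HYZ} determined the behavior of $L$ at the ends of its support. To our knowledge, neither a Markov property nor an equation has been obtained outside the quadratic case. We give the equation for a general branching mechanism and an arbitrary initial measure.

Under $\P_m$, let $\X$ be a super-Brownian motion on $\R$ started from a finite measure $m$, with a critical or subcritical branching mechanism
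$$\psi(\lambda)=c_1\lambda+c_2\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z\mathbf 1_{\{z\le1\}}\big)\,\Pi(\dd z).$$
Thus $c_2\ge0$, $\int(z\wedge z^2)\Pi(\dd z)<\infty$ and $c_1\ge\int_{(1,\infty)}z\,\Pi(\dd z)$. We assume throughout that
\begin{equation}\label{A}
\lim_{\lambda\to\infty}\frac{\psi(\lambda)}{\lambda(\log\lambda)^{2/3}}=\infty .
\end{equation}
Since $\psi(\lambda)/\lambda$ is nondecreasing, this is weaker than Grey's condition $\int^\infty\dd\lambda/\psi(\lambda)<\infty$ for extinction in finite time. The measure $\Y=\int_0^\infty\X_t\,\dd t$ has a continuous density $L$ with a c\`adl\`ag right derivative $\dot L$ (Proposition \ref{reg}), and we write $D^x=\frac12\dot L^x$. Set
$$\Psi(\lambda)=\Big(\int_0^\lambda\psi(u)\,\dd u\Big)^{1/2}.$$
There is a L\'evy process $U$ without negative jumps such that $\E[e^{-\lambda U_t}]=e^{t\Psi(\lambda)}$, and $U_t$ has a smooth positive density $p_t$ (Section \ref{sec:preli}). If $\psi(\lambda)=\lambda^{1+\beta}$, then $U$ is stable with index $1+\beta/2$.

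All coefficients of our equation come from a positive function $h^x(\cdot)$ on $\R$, which depends on the state at $x$. Put
$$\kappa^x(z)=\frac{h^x(D^{x-}-z)}{h^x(D^{x-})},\qquad
g^x=L^x\Big(c_1+2c_2(\log h^x)'(D^{x-})+\int_{(0,1]}z\,(1-\kappa^x(z))\,\Pi(\dd z)\Big).$$
The equation is
\begin{equation}\label{SDE}
\begin{aligned}
\dd L^x&=2D^x\,\dd x,\\
\dd D^x&=-m(\dd x)+\sqrt{2c_2L^x}\,\dd B_x+g^x\,\dd x-\int_{(0,1]}z\,\tilde{\mathcal J}(\dd x,\dd z)-\int_{(1,\infty)}z\,\mathcal J(\dd x,\dd z).
\end{aligned}
\end{equation}
Here $B$ is a Brownian motion and $\mathcal J(\dd x,\dd z)=\mathcal N(\dd x,\dd z,[0,L^x\kappa^x(z)])$, where $\mathcal N$ is a Poisson measure with intensity $\dd x\,\Pi(\dd z)\,\dd u$. We write $\tilde{\mathcal J}$ for $\mathcal J$ minus its compensator $L^x\kappa^x(z)\,\dd x\,\Pi(\dd z)$. The probability space may have to be enlarged to carry $B$ and $\mathcal N$.

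\begin{theorem}\label{th1}
Suppose that $m\ne0$ is supported on $(-\infty,0]$, and let $R=\inf\{x\ge0:L^x=0\}$.

{\rm(i)} Almost surely, $L^x=D^x=0$ for all $x\ge R$. We have $R<\infty$ a.s. if
\begin{equation}\label{Sheu}
\int_1^\infty\frac{\dd\lambda}{\Psi(\lambda)}<\infty,
\end{equation}
and $R=\infty$ a.s. otherwise.

{\rm(ii)} Take $h^x=p_{L^x}$ for $x<R$, and $g^x=\kappa^x=0$ for $x\ge R$. Then $g$ is a.s. locally integrable on $[0,\infty)$, and $(L^x,D^x)_{x\ge0}$ solves \eqref{SDE}.

{\rm(iii)} Given its initial value, a solution absorbed at $(0,0)$ at time $R$ is unique in law, and pathwise unique if $\Pi=0$. It is a time-homogeneous Markov process.
\end{theorem}

\rem For $\psi(\lambda)=2\lambda^2$ and $m=\alpha\delta_0$, the equation becomes $\dd\dot L=4\sqrt L\,\dd B+8L\,(p_L'/p_L)(\dot L/2)\,\dd x$, and Theorem \ref{th1} is the main theorem of \cite{LP}. Condition \eqref{Sheu} is Sheu's criterion for a compact range \cite{Sheu,HK}. Part (i) is due to \cite{MP} in the quadratic case and to \cite{HYZ} in the stable case.

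\smallskip
When there is initial mass on both sides of $x$, a third variable enters. On each connected component of $\{x:L^x>0\}$, the Riccati equation
\begin{equation}\label{Ric}
\dd\rho^x=L^x\,m(\dd x)-2\,(\rho^x/L^x)^2\,\dd x
\end{equation}
has exactly one nonnegative c\`adl\`ag solution, and $\rho^x$ depends only on $(L^r)_{r\le x}$ (Lemma \ref{lem-Ric}). Set $q^x=\rho^x/L^x$, so that
\begin{equation}\label{eq-q}
\dd q^x=m(\dd x)-2\,\frac{q^x(q^x+D^x)}{L^x}\,\dd x .
\end{equation}
Let $v_\lambda$ solve $v_\lambda'=-2\Psi(v_\lambda)$ with $v_\lambda(0)=\lambda$. Let $Z_x\ge0$ be distributed as the exit measure from $(x,\infty)$ of the mass starting to the right of $x$:
$$\E[e^{-\lambda Z_x}]=e^{-A^+_x(\lambda)},\qquad A_x^+(\lambda)=\int_{(x,\infty)}v_\lambda(z-x)\,m(\dd z).$$
For $t>0$, $y\in\R$ and $q\ge0$, define
$$h_x(t,y,q)=\E\big[(q+Z_x)\,p_t(y-Z_x)\big].$$

\begin{theorem}\label{th2}
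Let $m$ be any finite measure, let $a\in\R$ and $R_a=\inf\{x\ge a:L^x=0\}$. On $\{L^a>0\}$ we have $q^a+m((a,\infty))>0$ a.s., and $(L^x,D^x,q^x)_{a\le x<R_a}$ solves \eqref{SDE} and \eqref{eq-q} with $h^x=h_x(L^x,\cdot\,,q^x)$. Given the initial value, the solution of this system up to time $R_a$ is unique in law.
\end{theorem}

\rem Theorem \ref{th2} describes $L$ wherever it is positive. It does not describe how the different components of $\{L>0\}$ are placed. We also leave aside the mechanisms violating \eqref{A}. Some restriction is needed: if $c_2=0$ and $\Pi$ is finite, then $U$ is a compound Poisson process with drift and $p_t$ does not exist.

\smallskip
Our last result concerns Aldous' integrated super-Brownian excursion (ISE) \cite{Ald}. Take $\psi(\lambda)=2\lambda^2$ and let $\N_0$ be the canonical measure. ISE is the measure $\Y$ under $\N_0(\cdot\mid\Y(\R)=1)$. Its density is positive exactly on an interval $(G,R)$ with $G<0<R$ \cite[Theorem 1.4]{Hon}, and we set $f(x)=L^{G+x}$. Let $p_t(y,s)$ be the continuous density on $\R^2$ determined by
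\begin{equation}\label{biv}
\iint e^{-\lambda y-\theta s}p_t(y,s)\,\dd y\,\dd s=e^{t\Psi^{(\theta)}(\lambda)},\qquad
\Psi^{(\theta)}(\lambda)=\sqrt{\tfrac23}\,\Big(\lambda-\sqrt{\theta/2}\Big)\sqrt{\lambda+\sqrt{2\theta}} .
\end{equation}

\begin{theorem}\label{th3}
The function $p_t(y,s)$ is smooth and positive for $t,s>0$. For every $r>0$, the shifted density of ISE satisfies, for $r\le x<R-G$,
$$\dd f'(x)=4\sqrt{f(x)}\,\dd B_x+8f(x)\,\frac{\partial_yp_{f(x)}}{p_{f(x)}}\Big(\tfrac12f'(x),\,1-\int_0^xf(u)\,\dd u\Big)\,\dd x .$$
\end{theorem}

Up to a dilation of space, this is the equation conjectured by Chapuy and Marckert \cite[Section 2.6]{CM}, with an explicit drift that is smooth on the open set where $f>0$ and $\int_0^xf<1$. That such an equation should hold was also suggested in \cite{LP}.

The proofs do not use excursion theory. We show that $(L,D)$ is a Doob transform of a ``free'' process, in which $-D$ is a L\'evy process with exponent $\psi$ run with the clock $\int L^x\dd x$. In Theorem \ref{th1} the harmonic function is $p_t(y)/t$. An exponential martingale and Kendall's identity give the law of $(L^x,D^x)$, weighted by an exponential functional of the levels below $x$. These weighted laws solve a forward equation, which identifies the process.

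Several ingredients come from earlier work. The expression of $D^x$ through the martingale measure is due to Hong \cite{Hon}; see also \cite{CH}. The exponent $\Psi$ is known to govern exit measures from half-lines \cite{KLMR,HK}. In the quadratic case, the free process is the limit of the ``companion process'' of \cite{CM}. For discrete labelled trees, product formulas and transition kernels of a similar shape appear in \cite{BC,MD,DM}. The link between one-sided L\'evy processes and the Burgers equation, which we meet in \eqref{HJ}, is familiar from \cite{Ber2}.

Section \ref{sec:preli} contains preliminaries, and Section \ref{sec:reg} constructs the derivative of local time. Section \ref{sec:level} computes the weighted laws at a fixed level, and Section \ref{sec:doob} establishes the Doob transform. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{sec:SDE}, and Theorem \ref{th3} in Section \ref{sec:ISE}.

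\section{Preliminaries}\label{sec:preli}

\subsection{An exponential martingale}

Put $\Y_t=\int_0^t\X_s\,\dd s$. We use the martingale problem for $\X$ in the following form \cite[Chapter 7]{Li}. For $f\in C_b^2$, the process $N_t(f)=\X_t(f)-m(f)-\frac12\Y_t(f'')$ is a stochastic integral of $f$. It is the sum of the drift $-c_1\Y_t(f)$, of a continuous local martingale with bracket $2c_2\Y_t(f^2)$, and of jumps $zf(x)$ occurring at rate $\dd t\,\X_t(\dd x)\,\Pi(\dd z)$, compensated when $z\le1$. This defines $N_t(f)$ for every bounded Borel $f$. When $\Rea f\ge0$, It\^o's formula shows that
$$\mathcal E_t(f)=\exp\big(-N_t(f)-\Y_t(\psi(f))\big)$$
is a local martingale. The total mass is a critical or subcritical branching process, so $\X_t(1)\to0$ and $\Y(1)<\infty$. Hence $N(f)=\lim_{t\to\infty}N_t(f)$ exists, is continuous in probability under bounded pointwise convergence of $f$, and satisfies
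\begin{equation}\label{Tanaka}
m(f)+N(f)=-\tfrac12\Y(f''),\qquad f\in C_b^2 .
\end{equation}

\begin{lemma}\label{lem-exp}
For every bounded Borel $f\ge0$, we have $\E[\mathcal E_\infty(f)]=1$.
\end{lemma}

\begin{proof}
Only the lower bound needs proof. Let $T=\inf\{t:\Y_t(1)=K\}$ and $\ve>0$. Stopped at $T$, the process $\mathcal E(f+\ve)$ is bounded in $L^2$, because its square is at most a constant times the supermartingale $\mathcal E(2f+2\ve)$. So $\E[\mathcal E_T(f+\ve)]=1$. Since $N_t(1)\ge-m(1)$ and $\psi(f+\ve)\ge\psi(f)+\psi(\ve)$, we get
$$1\le e^{\ve m(1)}\,\E\big[\mathcal E_T(f)\,e^{-\psi(\ve)\Y_T(1)}\big]\le e^{\ve m(1)}\big(\E[\mathcal E_\infty(f)]+e^{-\psi(\ve)K}\big).$$
Let $K\to\infty$ and then $\ve\to0$.
\end{proof}

\subsection{Equations on a half-line}\label{sec:half}

Let $x\in\R$ and $\lambda>0$, and let $\mu\ge0$ be continuous with compact support in $(-\infty,x)$. Consider the problem
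$$\tfrac12u''=\psi(u)-\mu\ \text{ on }(-\infty,x),\qquad u(x)=\lambda .$$
It has at most one bounded nonnegative solution. Indeed, the positive part of the difference of two solutions is convex, bounded and zero at $x$. Such a solution $u=u_{x,\lambda}$ is provided by Dynkin's theory of exit measures \cite[Part I]{Dyn}: for $z\le x$ and $\alpha>0$,
$$e^{-\alpha u(z)}=\E_{\alpha\delta_z}\big[e^{-\lambda Z-\Y^*(\mu)}\big],$$
where $Z$ is the mass of the exit measure from $(-\infty,x)$ and $\Y^*$ is the occupation measure before exit. In particular $\lambda\mapsto u_{x,\lambda}(z)$ is a Bernstein function. Define
$$\Psi_x(\lambda)=\tfrac12u_{x,\lambda}'(x),\qquad A_x(\lambda)=\int_{(-\infty,x]}u_{x,\lambda}(z)\,m(\dd z).$$
Both functions depend on $\mu$. When $\mu=0$, we have $u_{x,\lambda}(z)=v_\lambda(x-z)$ and $\Psi_x=\Psi$. In general, $\delta=u_{x,\lambda}-v_\lambda(x-\cdot)$ is bounded, nonnegative and zero at $x$, with $\delta''\ge-2\mu$. Therefore
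\begin{equation}\label{comp}
\Psi-\textstyle\int\mu\ \le\ \Psi_x\ \le\ \Psi .
\end{equation}
As the limit of $(\lambda-u_{x,\lambda}(x-\ve))/2\ve$, the function $\Psi_x$ has a completely monotone second derivative, and $\Psi_x(0+)\le0$. It is thus the Laplace exponent of a possibly killed L\'evy process without negative jumps. For $\mu=0$ this process is $U$. We write $\beta_t$ for its marginals and $\gamma$ for the subprobability measure on $\R_+$ with Laplace transform $e^{-A_x}$:
$$\int e^{-\lambda r}\beta_t(\dd r)=e^{t\Psi_x(\lambda)},\qquad\int e^{-\lambda z}\gamma(\dd z)=e^{-A_x(\lambda)}.$$

Now let $x$ vary to the right of the support of $\mu$. A solution $u$ on $(-\infty,x]$ extends slightly beyond $x$. By uniqueness, $\Psi_r(u(r))=\frac12u'(r)$ and $u_{r,u(r)}(z)=u(z)$ for $r$ near $x$ and $z\le r$. Smooth dependence of solutions on their data at $x$, with the inverse function theorem, shows that $\Psi_x(\lambda)$ and $u_{x,\lambda}(z)$ are smooth in $(x,\lambda)$. We differentiate the two identities in $r$ and integrate the second against $m(\dd z)$, to find
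\begin{equation}\label{HJ}
\partial_x\Psi_x+2\Psi_x\Psi_x'=\psi,\qquad\dd A_x=\lambda\,m(\dd x)-2\Psi_xA_x'\,\dd x .
\end{equation}
Primes on these functions always denote derivatives in $\lambda$. Similarly,
\begin{equation}\label{HJ+}
\dd A^+_x=-\lambda\,m(\dd x)+2\Psi\,(A^+_x)'\,\dd x .
\end{equation}

\subsection{The densities of $U$}

\begin{lemma}\label{lem-dens}
For $c\ge0$, $-\Rea\Psi(c+\II\theta)/\log|\theta|\to\infty$ as $|\theta|\to\infty$. The function $p_t(y)$ is smooth and positive on $(0,\infty)\times\R$, and its derivatives are bounded in $y$, locally uniformly in $t$. Under \eqref{Sheu}, $\log\|p_t\|_\infty\le C(1+t^{-1/2})$.
\end{lemma}

\begin{proof}
For $\theta\ge1$, let $\phi(\theta)=\psi(\theta)/\theta$ and $K(\theta)=c_2\theta^2+\int(1\wedge\theta z)^2\,\Pi(\dd z)$. By the Cauchy--Schwarz inequality,
$$\phi(\theta)\le C\Big(1+c_2\theta+\int_{(0,1]}z\,(1\wedge\theta z)\,\Pi(\dd z)\Big)\le C'\big(1+\sqrt{K(\theta)}\big).$$
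Next, $\Psi(\II\theta)^2=\II\int_0^\theta\psi(\II r)\,\dd r$ and $|\psi(\II r)|\le C\psi(r)$. Hence $|\Psi(\II\theta)|\le C\theta\sqrt{\phi(\theta)}$, while
$$2\,|\Rea\Psi(\II\theta)|\,|\Psi(\II\theta)|\ge\big|\operatorname{Im}\Psi(\II\theta)^2\big|=\frac{c_2\theta^3}3+\theta\int\Big(1-\frac{\sin\theta z}{\theta z}\Big)\Pi(\dd z)\ge C^{-1}\theta K(\theta).$$
So $-\Rea\Psi(\II\theta)\ge C^{-1}\phi(\theta)^{3/2}$ for large $\theta$, and \eqref{A} gives the first claim for $c=0$. For $c>0$, the L\'evy--Khintchine formula gives $\Rea\Psi(c+\II\theta)\le C+e^{-c}\Rea\Psi(\II\theta)$. Smoothness and the bounds on derivatives follow by Fourier inversion.

Since $\Psi(\lambda)/\lambda\to\infty$, the process $U$ has unbounded variation, and the support of $U_t$ is $\R$ \cite[Theorem 24.10]{Sato}. The open set $\{p_{t/2}>0\}$ is therefore dense, which forces $p_t=p_{t/2}*p_{t/2}>0$.

Under \eqref{Sheu}, the monotonicity of $\Psi(\theta)/\theta$ implies $\Psi(\theta)/(\theta\log\theta)\to\infty$. As $\phi(\theta)\ge(\Psi(\theta)/\theta)^2$, we get $-\Rea\Psi(\II\theta)\ge(\log\theta)^3$ for large $\theta$. The last claim follows from $\int_0^\infty e^{s-ts^3}\dd s\le e^{Ct^{-1/2}}$.
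\end{proof}

\subsection{The free process}

Let $\xi$ be the L\'evy process with $\E[e^{-\lambda\xi_s}]=e^{s\psi(\lambda)}$. The \emph{free process} started from $(t,y)\in(0,\infty)\times\R$ at level $a$ is the solution of
\begin{equation}\label{free}
L^x=t+2\int_a^xD^r\,\dd r,\qquad D^x=y-m((a,x])-\xi_{S_x},\qquad S_x=\int_a^xL^r\,\dd r .
\end{equation}
It is defined up to the time $R_a$ at which $(L,D)$ has left every compact subset of $(0,\infty)\times\R$. For the local time this agrees with our earlier definition of $R_a$, and solutions of \eqref{SDE} in Theorem \ref{th2} are understood up to this time.

Equation \eqref{free} has a unique solution for every c\`adl\`ag path $\xi$. To see this, let $x(s)$ be the inverse of $S$ and $\ell(s)=L^{x(s)}$. The equation becomes
$$\ell(s)^2=t^2+4\int_0^s\big(y-\xi_r-m((a,x(r)])\big)\,\dd r,\qquad x(s)=a+\int_0^s\frac{\dd r}{\ell(r)}.$$
If $x_1,x_2$ have slopes in $[1/K,K]$, then $\int_0^s|m((a,x_1(r)])-m((a,x_2(r)])|\,\dd r\le2Km(1)\sup_{[0,s]}|x_1-x_2|$. So Picard iteration applies.

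We write $\mathbf P_a$ for the law of the free process, always started from the current value $(L^a,D^a)$. For $b>a$ and $K>1$, set
\begin{gather*}
\tau=b\wedge\inf\Big\{x\ge a:L^x\notin(1/K,K)\text{ or }\sup_{a\le r\le x}|D^r|\ge K\Big\},\\
e_\lambda(x)=\exp\big(\lambda(D^x+m((a,x]))-\psi(\lambda)S_x\big).
\end{gather*}
The following lemma identifies the free process under a weight $V$ that may change sign.

\begin{lemma}\label{lem-free}
On a space with a filtration $(\mathcal G_x)$, let $L,D,V$ be adapted c\`adl\`ag real processes on $[a,\tau]$, with $L^a>0$ and $\dd L^x=2D^x\dd x$. Suppose that $Ve_\lambda$, stopped at $\tau$, is a martingale for every $\lambda\in1+\II\R$. Then, for bounded $\mathcal G_a$-measurable $G$ and bounded functionals $F$ of the path on $[a,x]$,
$$\E\big[G\,V_x\,e_1(x)F\,;x<\tau\big]=\E\big[G\,V_a\,\mathbf E_a[e_1(x)F\,;x<\tau]\big].$$
\end{lemma}

\begin{proof}
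Let $\eta'$ be an independent L\'evy process with Laplace exponent $\psi(1+\cdot)-\psi(1)$. Put $T_s=\tau\wedge\inf\{x:S_x\ge s\}$ and
$$\eta_s=D^a-D^{T_s}-m((a,T_s])+\eta'_{(s-S_\tau)^+}.$$
Take $0=s_0<\dots<s_n$ and real numbers $\theta_j$, and write $\epsilon_j=e_{1+\II\theta_j}/e_1$. The average of $\exp(-\II\sum_j\theta_j(\eta_{s_j}-\eta_{s_{j-1}}))$ over $\eta'$ equals
$$\prod_{j=1}^n\frac{\epsilon_j(T_{s_j})}{\epsilon_j(T_{s_{j-1}})}\;e^{(s_j-s_{j-1})(\psi(1+\II\theta_j)-\psi(1))}.$$
The ratios are bounded. Multiply by $GV_\tau e_1(\tau)$ and apply optional stopping at $T_{s_n},\dots,T_{s_0}$ in turn. The expectation is $\E[GV_ae_1(a)]$ times the characteristic function of the increments of $\eta'$. This determines the image of the finite signed measure $GV_\tau e_1(\tau)\cdot\P$ under $(L^a,D^a,\eta)$. The same computation applies to the free process with $V=1$. Finally, the path stopped at $\tau$ is a fixed measurable function of $(L^a,D^a,\eta)$, since it solves \eqref{free} with $\xi=\eta$. Optional stopping replaces $\tau$ by $x$ on $\{x<\tau\}$.
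\end{proof}

\section{The derivative of local time}\label{sec:reg}

\begin{proposition}\label{reg}
The measure $\Y$ has a continuous density $L$, with $\dd L^x=2D^x\dd x$ for a c\`adl\`ag process $D$ without positive jumps. For each fixed $x$, $D^x=D^{x-}-m(\{x\})$ a.s.

Let $f\ge0$ be bounded, and of class $C^2$ with bounded derivatives on $(-\infty,x]$ and on $(x,\infty)$. Write $[f]=f(x+)-f(x)$ and $[f']=f'(x+)-f'(x-)$. Then
\begin{equation}\label{master}
\E\Big[\exp\Big(-\Y\big(\psi(f)-\tfrac12f''\big)+\tfrac12[f']\,L^x-[f]\,D^x\Big)\Big]=e^{-m(f)}.
\end{equation}
\end{proposition}

\begin{proof}
Take a measurable version of $D^x=m((x,\infty))+N((x,\infty))$. It is locally integrable, since $\E|N_T(f)|\le C_K\|f\|_\infty$ for the time $T$ used in Lemma \ref{lem-exp}. By the stochastic Fubini theorem and \eqref{Tanaka}, $\int\varphi(x)D^x\dd x=-\frac12\Y(\varphi')$ for $\varphi\in C_c^\infty$. So $\Y$ has an absolutely continuous density with derivative $2D$.

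Let $I,J$ be disjoint intervals and $v>0$, and let $T$ be the time at which $\Y_t(I\cup J)$ reaches $v$. With two copies $\xi',\xi''$ of $\xi$, independent of each other and of $\X$, put
$$\zeta_I=N_T(I)+\xi'_{v-\Y_T(I)},\qquad\zeta_J=N_T(J)+\xi''_{v-\Y_T(J)}.$$
The martingale $\mathcal E(\II\theta\mathbf 1_I+\II\theta'\mathbf 1_J)$ is bounded up to $T$. It shows that $\zeta_I,\zeta_J$ are independent copies of $\xi_v$. The pairs $(\zeta_I,\xi'')$, $(\xi',\zeta_J)$ and $(\xi',\xi'')$ are also independent pairs. As $|N_T(I)|\le|\zeta_I|+\sup_{s\le v}|\xi'_s|$, and likewise for $J$, we get for $r\le1$
$$\P\big(|N(I)|\wedge|N(J)|>2r,\ \Y(I\cup J)<v\big)\le4\,\P\Big(\sup_{s\le v}|\xi_s|>r\Big)^2\le Cv^2r^{-4}.$$
The corresponding bound for one interval shows that $x\mapsto N((x,\infty))$ is continuous in probability. Chentsov's criterion \cite[Section III.4]{GS} gives a c\`adl\`ag modification of any such process for which the probability that the increments over $[x,y]$ and $[y,z]$ both exceed $r\le1$ is $O(r^{-4}(z-x)^2)$. We apply it on $[-K,K]$, conditionally on $\{\sup_{[-K,K]}L<K\}$, and let $K\to\infty$. The value of the jump at a fixed $x$ follows from continuity in probability.

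Lemma \ref{lem-exp} with $f=v^{-1/2}\mathbf 1_I$ gives $\P(N(I)<-r,\ \Y(I)\le v)\le Ce^{-r/\sqrt v}$ for $v\le1$. Summing over the intervals of a fine subdivision shows that $D$ has no positive jumps.

Finally, apply \eqref{Tanaka} to $f*\chi_\ve$, where $\chi_\ve$ is a smooth approximate identity supported in $(0,\ve)$. In the limit,
$$m(f)+N(f)=-\tfrac12\Y(f'')-\tfrac12[f']L^x+[f]D^x,$$
and \eqref{master} follows from Lemma \ref{lem-exp}.
\end{proof}

At a zero $x$ of $L$ we have $D^{x-}\le0\le D^x$, because $L\ge0$. Since $D$ has no positive jumps,
\begin{equation}\label{zero}
D^{x-}=D^x=0\quad\text{whenever }L^x=0 .
\end{equation}

\section{The distribution at a fixed level}\label{sec:level}

Fix $x$ and $\mu$ as in Section \ref{sec:half}. We define two measures $\nu^0_x,\nu^1_x$ on $(0,\infty)\times\R$. They are the images, under $(t,z,r)\mapsto(t,-z-r)$, of $t^{-1}\dd t\,\gamma(\dd z)\beta_t(\dd r)$ and of $\dd t\,z\gamma(\dd z)\beta_t(\dd r)$ respectively. Equivalently,
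\begin{equation}\label{nu}
\int_ye^{\lambda y}\,\nu_x^0(\dd t,\dd y)=t^{-1}e^{t\Psi_x(\lambda)-A_x(\lambda)}\dd t,\qquad
\int_ye^{\lambda y}\,\nu_x^1(\dd t,\dd y)=A_x'(\lambda)\,e^{t\Psi_x(\lambda)-A_x(\lambda)}\dd t .
\end{equation}
Also set $k_x^0(t,y)=\E[Z_x\,p_t(y-Z_x)]$ and $k_x^1(t,y)=t^{-1}\E[p_t(y-Z_x)]$.

\begin{proposition}\label{level}
On $(0,\infty)\times\R$,
$$\E_m\big[e^{-\Y(\mu)};(L^x,D^x)\in\cdot\,\big]=k^0_x\,\nu_x^0+k^1_x\,\nu_x^1 .$$
\end{proposition}

\begin{proof}
Apply \eqref{master} with $f=u_{x,\lambda}$ on $(-\infty,x]$ and $f=v_{\lambda'}(\cdot-x)$ on $(x,\infty)$. With $\vartheta=\Psi_x(\lambda)+\Psi(\lambda')$, this gives
\begin{equation}\label{LT}
\E_m\big[e^{-\Y(\mu)}e^{-\vartheta L^x-(\lambda'-\lambda)D^x}\big]=e^{-A_x(\lambda)-A_x^+(\lambda')}.
\end{equation}
We restrict $(\lambda,\lambda')$ to the nonempty open set where $\Psi_x'(\lambda)+\Psi'(\lambda')>0$. There, $(\lambda,\lambda')\mapsto(\vartheta,\lambda'-\lambda)$ is a local diffeomorphism, so \eqref{LT} determines the weighted law of $(L^x,D^x)$.

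Consider the probability measures $e^{-\lambda r-t\Psi_x(\lambda)}\beta_t(\dd r)$ and $e^{-\lambda'r-t\Psi(\lambda')}p_t(r)\,\dd r$. By Lemma \ref{lem-dens}, their convolution has a density $\tilde p_t(r)$ which is jointly continuous. These are the marginals of a L\'evy process with no negative jumps and negative mean. By Kendall's identity \cite[Corollary VII.3]{Ber}, its hitting time of $-z<0$ has density $(z/t)\,\tilde p_t(-z)$. This time is finite a.s., so the density has integral $1$. From the definitions,
\begin{multline*}
\int e^{-\vartheta t-(\lambda'-\lambda)y}\,\big(k_x^0\nu_x^0+k_x^1\nu_x^1\big)(\dd t,\dd y)\\
=\iint\gamma(\dd z)\,\P(Z_x\in\dd z')\,e^{-\lambda z-\lambda'z'}\int_0^\infty\frac{z+z'}t\,\tilde p_t(-z-z')\,\dd t .
\end{multline*}
The inner integral is $\mathbf 1_{\{z+z'>0\}}$. After adding a mass $\gamma(\{0\})\P(Z_x=0)$ at $(0,0)$, we obtain the right side of \eqref{LT}.
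\end{proof}

We now lift $\nu_x^0$ and $\nu_x^1$ to path space. Let $\f_x=\sigma(L^r:r\le x)$. This $\sigma$-field is generated by the multiplicative class of the variables $e^{-\Y(\mu)}$. We identify $D^x$ with the $\f_x$-measurable variable $D^{x-}-m(\{x\})$.

\begin{lemma}\label{lem-Q}
There are positive measures $Q^0_x,Q^1_x$ on $\f_x\cap\{L^x>0\}$, which depend on $m$ only through its restriction $m_x$ to $(-\infty,x]$, such that $Q_x^i[e^{-\Y(\mu)};(L^x,D^x)\in\cdot\,]=\nu^i_x$ for every $\mu$. On $\f_x\cap\{L^x>0\}$,
\begin{equation}\label{PQ}
\P_m=k_x^0(L^x,D^x)\,Q_x^0+k_x^1(L^x,D^x)\,Q_x^1 .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\ge0$, consider on $\f_x\cap\{L^x>0\}$ the measure
$$Q^{(\alpha)}=\frac{L^x}{p_{L^x}(D^{x-}-m(\{x\})-\alpha)}\cdot\P_{m_x+\alpha\delta_x}.$$
Replacing $m$ by $m_x+\alpha\delta_x$ adds $\alpha\lambda$ to $A_x$ and makes $Z_x=0$. By Proposition \ref{level} and \eqref{nu}, the image of $e^{-\Y(\mu)}Q^{(\alpha)}$ under $(L^x,D^{x-}-m(\{x\}))$ is $\nu^1_x+\alpha t\,\nu_x^0$. These images are finite on $\{1/K\le t\le K\}$, since $\int z\,\gamma(\dd z)\le m(1)$, and they determine $Q^{(\alpha)}$. So $Q^{(\alpha)}$ is affine in $\alpha$, and we may write it as $Q_x^1+\alpha L^xQ_x^0$. Letting $\alpha\to\infty$ shows that $Q_x^0\ge0$. Formula \eqref{PQ} now restates Proposition \ref{level}.
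\end{proof}

\section{A change of measure}\label{sec:doob}

On an interval where $L>0$, consider the linear system
$$\dd w^0=2(L^x)^{-2}w^1\,\dd x,\qquad\dd w^1=L^xw^0\,m(\dd x),$$
and write $w_x=\mathcal M_{a,x}w_a$. The matrix $\mathcal M_{a,x}$ has nonnegative entries and is invertible. Each row $(j^0,j^1)$ of its inverse satisfies
\begin{equation}\label{adj}
\dd j^0=-L^xj^1\,m(\dd x),\qquad\dd j^1=-2(L^x)^{-2}j^0\,\dd x .
\end{equation}
If $w_a\ne0$ has nonnegative entries, then $w^0_x>0$ for $x>a$, and $w^1/w^0$ solves \eqref{Ric}.

\begin{lemma}\label{lem-Ric}
Two nonnegative solutions of \eqref{Ric} on $(a,x]$ differ at $x$ by at most $(2\int_a^x(L^r)^{-2}\dd r)^{-1}$. On each component of $\{L>0\}$ there is a unique nonnegative solution $\rho$, and $\rho^x$ is $\f_x$-measurable.
\end{lemma}

\begin{proof}
The absolute difference $\delta$ of two solutions $\rho_1,\rho_2$ satisfies $\delta'=-2L^{-2}(\rho_1+\rho_2)\delta\le-2L^{-2}\delta^2$. This gives the bound. The integral of $L^{-2}$ diverges at the left end of a component. At a finite end this is because $L$ is locally Lipschitz, and at $-\infty$ because $L$ is integrable. Uniqueness follows. The solutions started from $0$ at $a$ converge locally uniformly as $a$ decreases to the left end, which gives existence and measurability.
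\end{proof}

For a measure $Q$ on $\f_a\cap\{L^a>0\}$, let $Q\otimes\mathbf P_a$ be obtained by continuing the path after $a$ with the free process. For $a\le x<R_a$, set
$$H_x=\exp\Big(2\int_a^x\frac{q^r}{L^r}\,\dd r\Big)\,h_x(L^x,D^x,q^x).$$

\begin{proposition}\label{doob}
We have $H_a>0$, $\P_m$-a.s. on $\{L^a>0\}$. For $x>a$,
\begin{equation}\label{Doob}
\P_m=\frac{H_x}{H_a}\cdot(\P_m\otimes\mathbf P_a)\qquad\text{on }\f_x\cap\{x<R_a\}.
\end{equation}
If $m((a,\infty))=0$, then $H_x=\rho^a\,p_{L^x}(D^x)/L^x$.
\end{proposition}

\begin{proof}
\emph{Step 1: the forward equation.} Take $\phi\in C_c^\infty((0,\infty))$ and $\lambda>0$. For $x\ge a$, put
\begin{align*}
\Phi_x&=\phi(L^x)\,e^{\lambda(D^x+m((a,x]))},\\
\Phi^\circ_x&=\big(2D^x\phi'(L^x)+\psi(\lambda)L^x\phi(L^x)\big)\,e^{\lambda(D^x+m((a,x]))}.
\end{align*}
Let $a\le r\le x$ and $G=e^{-\Y(\mu)}$, with $\mu$ supported in $(-\infty,r)$. Write $E=\exp(t\Psi_x-A_x+\lambda m((a,x]))$. By \eqref{HJ}, $E$ is absolutely continuous in $x$, with
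$$\partial_xE=\big(t\psi-2\Psi_x(t\Psi'_x-A'_x)\big)E,\qquad\dd A_x'=m(\dd x)-2(\Psi_xA'_x)'\,\dd x .$$
By \eqref{nu}, $Q^0_x[G\Phi_x]=\int\phi\,t^{-1}E\,\dd t$ and $Q^1_x[G\Phi_x]=\int\phi\,A'_xE\,\dd t$. A factor $D^x$ is produced by differentiating \eqref{nu} in $\lambda$. An integration by parts in $t$ then gives
\begin{align*}
Q^0_x[G\Phi^\circ_x]&=\int\phi\,\big(t^{-1}\partial_xE-2t^{-2}A_x'E\big)\,\dd t,\\
Q^1_x[G\Phi^\circ_x]&=\int\phi\,\big(A_x'\,\partial_xE-2(\Psi_xA_x')'E\big)\,\dd t .
\end{align*}
Consequently, on $[r,\infty)$,
\begin{equation}\label{forward}
\begin{aligned}
\dd\,Q_x^0[G\Phi_x]&=Q_x^0[G\Phi_x^\circ]\,\dd x+Q^1_x\big[2(L^x)^{-2}G\Phi_x\big]\,\dd x,\\
\dd\,Q_x^1[G\Phi_x]&=Q_x^1[G\Phi_x^\circ]\,\dd x+Q^0_x\big[L^xG\Phi_x\big]\,m(\dd x).
\end{aligned}
\end{equation}
By \eqref{nu} with $\mu=0$, the integrals of the absolute values of all integrands are locally bounded in $x$. So \eqref{forward} extends to all bounded $\f_r$-measurable $G$, and by analyticity to $\Rea\lambda>0$.

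\emph{Step 2: identification of $Q_x=(Q_x^0,Q_x^1)$.} Fix $b>a$ and let $\P^*$ be the law with initial measure $m_{b+1}+\delta_{b+2}$. For this initial measure and $x\le b+1$, both $k^0_x$ and $k^1_x$ are positive. By \eqref{PQ}, $Q_x^i$ has a density $W^i_x$ with respect to $\P^*$ on $\f_x$. We take it jointly measurable in $x$ and the path up to $x$, which is possible because $Q^i_x$ depends measurably on $x$. Then \eqref{forward} says that
$$W^0\Phi-\int\big(W^0\Phi^\circ+2L^{-2}W^1\Phi\big)\,\dd r\quad\text{and}\quad W^1\Phi-\int W^1\Phi^\circ\,\dd r-\int LW^0\Phi\,\dd m$$
are $\P^*$-martingales.

We use the following product rule, which follows from Fubini's theorem and needs no path regularity. Let $n$ be a deterministic measure. If $X-\int\alpha\,\dd n$ is a martingale, and $I=I_a+\int\iota\,\dd n$ with $I$ and $\iota$ bounded and adapted, then $IX-\int(I_-\alpha+\iota X)\,\dd n$ is a martingale.

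Work on the event $\{\tau>a\}$ and choose $\phi=1$ near $[1/K,K]$. Let $(j^0,j^1)$ be a row of $\mathcal M_{a,\cdot}^{-1}$, stopped at $\tau$, and put $V=j^0W^0+j^1W^1$. Apply the product rule to $X=W^i\Phi$ and $I=j^ie^{-\psi(\lambda)S_{\cdot\wedge\tau}}$, and sum over $i$. By \eqref{adj}, all integral terms cancel on $[a,\tau]$. Passing to right limits along the rationals, we obtain a c\`adl\`ag process $V^+$, independent of $\lambda$, such that $V^+e_\lambda$ stopped at $\tau$ is a martingale for $(\f_{x+})$. Moreover $\E^*[V^+_xe_1(x)\mid\f_x]=V_xe_1(x)$ on $\{x<\tau\}$. Lemma \ref{lem-free}, applied to each row, gives $\mathcal M_{a,x}^{-1}Q_x=Q_a\otimes\mathbf P_a$ on $\{x<\tau\}$. Letting $K,b\to\infty$, we get
\begin{equation}\label{QM}
Q_x=\mathcal M_{a,x}\,(Q_a\otimes\mathbf P_a)\qquad\text{on }\f_x\cap\{x<R_a\}.
\end{equation}

\emph{Step 3: conclusion.} Let $w_a$ be the density of $Q_a$ with respect to $Q^0_a+Q_a^1$. By \eqref{QM}, on $\{x<R_a\}$, the measure $Q^1_x$ has density $w^1_x/w^0_x$ with respect to $Q_x^0$. By Lemma \ref{lem-Ric}, this ratio is within $(2\int_a^xL^{-2})^{-1}$ of $\rho^x$. This holds for all rational $a<x$ at once. We let $a$ decrease to the left end of the component of $x$ and get $Q_x^1=\rho^xQ_x^0$.

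Now \eqref{PQ} reads $\P_m=h_x(L^x,D^x,q^x)\,Q_x^0$, so that $H_a>0$ a.s. In \eqref{QM} we may take $w_a=(1,\rho^a)$ and obtain $Q^0_x=w^0_x\,(Q_a^0\otimes\mathbf P_a)$, with $w^0_x=\exp(2\int_a^xq^r\dd r/L^r)$. If $H_a=0$, then $q^a=m((a,\infty))=0$ and $H_x=0$. This proves \eqref{Doob}. When $m((a,\infty))=0$, we have $Z_x=0$ and $w^0_x\rho^x=w^1_x=\rho^a$, which gives the last assertion.
\end{proof}

\section{A stochastic differential equation}\label{sec:SDE}

\begin{proof}[Proof of Theorem \ref{th2}]
The condition $H_a>0$ is equivalent to $q^a+m((a,\infty))>0$. We fix such an initial value. By \eqref{eq-q}, $q^x+m((x,\infty))$ stays between two positive constants before time $\tau$. By compactness, so does $H$. It follows that $|1-\kappa^x(z)|\le C(1\wedge z)$ before $\tau$, and the coefficients of \eqref{SDE} are well defined.

For $\lambda=1+\II\theta$, write $A=A_x^+(\lambda)$, $n=q^x+A'$ and $E=\exp(\lambda D^x+L^x\Psi(\lambda)-A)$. Fourier inversion gives
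$$H_x=\frac{w^0_x}{2\pi}\int_\R nE\,\dd\theta .$$
Apply It\^o's formula to $w^0nE$ under $\mathbf P_a$. By \eqref{eq-q} and \eqref{HJ+}, the terms in $m(\dd x)$ cancel. The coefficient of $\dd x$ is $w^0E$ times
$$\frac{2qn}L-\frac{2q(q+D)}L+2(\Psi A')'+n\big(2D\Psi-2\Psi A'+L\psi\big).$$
Since $\psi=2\Psi\Psi'$, this coefficient equals $2w^0\,\partial_\lambda\big((n\Psi-q/L)E\big)$, whose integral in $\theta$ vanishes. The interchanges of integrals are justified by Lemma \ref{lem-dens}, because $A'$ and $A''$ are bounded on the line $\Rea\lambda=1$, uniformly in $x$.

So $H$ is a local martingale under $\mathbf P_a$. Its continuous part is $\int H\,(\log h^x)'(D^x)\,\dd D^c$, where $D^c$ is the continuous martingale part of $D$. It is multiplied by $\kappa^x(z)$ when $\xi$ makes a jump of size $z$. Formula \eqref{Doob} extends to stopping times bounded by $\tau$, by approximation from above: $H$ is right-continuous, and bounded while $L$ stays in a compact subset of $(0,\infty)$.

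Under $\mathbf P_a$, the process $D+m((a,\cdot])$ has drift $c_1L$, bracket $\dd\langle D^c\rangle=2c_2L\,\dd x$, and jumps $-z$ at rate $L\,\Pi(\dd z)$. Girsanov's theorem \cite[Theorem III.3.24]{JS} shows that under $\P_m$ the drift is $g$, the bracket is unchanged, and the rate is $L\kappa(z)\Pi(\dd z)$. The representation theorems of \cite[Section II.7]{IW} then provide $B$ and $\mathcal N$ such that \eqref{SDE} holds.

Conversely, consider any solution of \eqref{SDE} and \eqref{eq-q}. The computation above shows that $\mathcal GH=0$ at every point, where $\mathcal G$ is the space-time generator of the free process enlarged by the variables $q$, $w^0$ and $S$. Hence the generator of the solution is $\Phi\mapsto H^{-1}\mathcal G(H\Phi)$, and $e_\lambda/H$ is a local martingale for $\Rea\lambda=1$. The positive local martingale $e_1/H$ is bounded before $\tau$, and its value at $\tau$ is integrable by Fatou's lemma. As $|e_\lambda|\le Ce_1$, all the processes $e_\lambda/H$ stopped at $\tau$ are martingales. Lemma \ref{lem-free} with $V=1/H$ shows that the law of the solution is $(H_x/H_a)\,\mathbf P_a$ on $\{x<\tau\}$. Letting $K,b\to\infty$ proves uniqueness.
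\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) Here $A_x(\lambda)=\int v_\lambda(x-z)\,m(\dd z)$ for $x\ge0$. Let $b>0$, let $\mu\ge0$ be continuous with compact support in $(b,\infty)$, and put $c=\int\mu$. For $x\in[0,b]$, apply \eqref{master} to the continuous function equal to $v_\lambda(x-\cdot)$ on $(-\infty,x]$ and to the mirror image of the solution of Section \ref{sec:half} on $(x,\infty)$. Using \eqref{comp}, and also the case $\mu=0$, we get
$$\E\big[e^{-\Y(\mu)-(2\Psi(\lambda)-c)L^x}\big]\ge e^{-A_x(\lambda)},\qquad\E\big[e^{-2\Psi(\lambda)L^x}\big]=e^{-A_x(\lambda)}.$$
Given $\theta>0$, choose $\lambda_0\le\lambda$ with $\theta=2\Psi(\lambda_0)=2\Psi(\lambda)-c$. By the convexity of $e^{-A_x}$ and \eqref{HJ},
$$\theta\,\E\big[(1-e^{-\Y(\mu)})e^{-\theta L^x}\big]\le\theta\big(e^{-A_x(\lambda_0)}-e^{-A_x(\lambda)}\big)\le(\lambda-\lambda_0)\,\partial_xe^{-A_x(\lambda_0)}.$$
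Integrating over $[0,b]$ gives
$$\E\Big[(1-e^{-\Y(\mu)})\,\theta\int_0^be^{-\theta L^x}\dd x\Big]\le\lambda-\lambda_0\le\frac c{2\Psi'(\lambda_0)}\longrightarrow0\qquad(\theta\to\infty).$$
On $\{R\le b\}$ we have $\liminf\theta\int_0^be^{-\theta L^x}\dd x>0$, because $L$ is locally Lipschitz. By Fatou's lemma, $\Y(\mu)=0$ a.s. on this event. Thus $L$ and $D$ vanish on $[R,\infty)$, and $\P(R\le x)=\P(L^x=0)=e^{-A_x(\infty)}$. Under \eqref{Sheu}, $v_\infty(r)$ is finite for $r>0$ and tends to $0$ as $r\to\infty$. Otherwise $v_\infty\equiv\infty$. This proves (i).

(ii) Since $h_x(t,y,q)=q\,p_t(y)$, Theorem \ref{th2} gives \eqref{SDE} on $[0,R)$. It remains to study the endpoint $R$ under \eqref{Sheu}. We now normalize $H_x=p_{L^x}(D^x)/L^x$. The process $M=1/H$ is a positive local martingale on $[0,R)$. Define $F$ by $F(0)=0$ and
$$F'(r)=r^{-1}\big(4+\log(1+1/r)\big)^{-2}.$$
The function $\sqrt r\,F'(r)$ is nonincreasing. Therefore, for $r,s>0$,
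$$-r^2F''(r)\ge\tfrac12\,rF'(r),\qquad F(r)+rF'(r)(s-1)-F(sr)\ge rF'(r)(\sqrt s-1)^2 .$$
The nonnegative local supermartingale $F(M)$ has an a.s. finite compensator. The process $M$ jumps to $M/\kappa(z)$ at rate $L\kappa(z)\Pi(\dd z)$. With $\Gamma=(4+\log(1+H))^2$, It\^o's formula thus gives
\begin{equation}\label{Hell}
\int_0^R\frac{L^x}{\Gamma_x}\Big(c_2\,(\log h^x)'(D^x)^2+\int\big(1-\sqrt{\kappa^x(z)}\big)^2\,\Pi(\dd z)\Big)\,\dd x<\infty\quad\text{a.s.}
\end{equation}
We have $z(1-\kappa)\le2z(1-\sqrt\kappa)\le\Gamma z^2+(1-\sqrt\kappa)^2/\Gamma$ and $2|u|\le\Gamma+u^2/\Gamma$. Hence $g$ is at most $CL\Gamma$ plus the integrand in \eqref{Hell}. By Lemma \ref{lem-dens}, $L\Gamma$ is bounded on $[0,R)$. So $\int_0^Rg^+\,\dd x<\infty$.

The process $D$ is bounded on $[0,R]$ and has finitely many jumps of size larger than $1$ there. The local martingale formed by the $\dd B$ and $\tilde{\mathcal J}$ terms in \eqref{SDE} is therefore bounded below on $[0,R)$. Its jumps are bounded, so it converges at $R$ and its predictable bracket is finite. It follows that $\int_0^Rg^-\,\dd x<\infty$. By \eqref{zero} and (i), the equation extends to $[0,\infty)$.

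(iii) Uniqueness in law follows from Theorem \ref{th2}, and the Markov property from \eqref{Doob} and (i). If $\Pi=0$, the coefficients are locally Lipschitz on $(0,\infty)\times\R$. This gives pathwise uniqueness up to $R$, and hence for the absorbed solution.
\end{proof}

\section{The density of ISE}\label{sec:ISE}

\begin{proof}[Proof of Theorem \ref{th3}]
Here $\Psi(\lambda)=\sqrt{2/3}\,\lambda^{3/2}$. To each jump $z$ of $U$ attach a weight $z^2\varsigma$, where the variables $\varsigma$ are independent with density $(2\pi)^{-1/2}s^{-5/2}e^{-1/2s}$ on $(0,\infty)$. (This is the law of the volume of a positive excursion with boundary size $z$ in \cite{ALG}.) Let $\Sigma_t$ be the total weight up to time $t$. With $u=\sqrt{2\theta}$, we have $\E[e^{-\theta z^2\varsigma}]=(1+uz)e^{-uz}$. So the L\'evy process $(U,\Sigma)$ has Laplace exponent
$$\Psi(\lambda+u)-u\,\Psi'(\lambda+u)=\Psi^{(\theta)}(\lambda).$$
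Its L\'evy measure is absolutely continuous. By scaling, the real part of its characteristic exponent at $(\theta_1,\theta_2)$ is at least $c(|\theta_1|^{3/2}+|\theta_2|^{3/4})$. Hence the density $p_t(y,s)$ in \eqref{biv} exists and is smooth. Conditioning on $U$ shows that the support of $(U_t,\Sigma_t)$ is $\R\times\R_+$. The argument of Lemma \ref{lem-dens} then gives positivity for $s>0$.

Take $m=\alpha\delta_0$ and $x>0$. Since $2\Psi^{(\theta)}(\Psi^{(\theta)})'=\psi-\theta$, the solution of $v'=-2\Psi^{(\theta)}(v)$, $v(0)=\lambda'$, is bounded and positive and satisfies $\frac12v''=\psi(v)-\theta$. We repeat the proof of Proposition \ref{level} with $v$ in place of $v_{\lambda'}$. This inserts the weight $e^{-\theta\Y((x,\infty))}$ and replaces $p_t(y)$ by $\int e^{-\theta s}p_t(y,s)\,\dd s$. So, on $\{L^x>0\}$ and given $\f_x$, the variable $\Y((x,\infty))$ has density $p_{L^x}(D^x,\cdot)/p_{L^x}(D^x)$.

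This conditional law and formula \eqref{Doob} remain valid under $\N_0$ at positive levels. Indeed, they do not involve $\alpha$. Let $F$ be a bounded functional of $(L^x)_{x\ge a}$ that vanishes when $L^a=0$. Since $\N_0(R>a)<\infty$ for $a>0$, the Poisson cluster decomposition gives $\alpha^{-1}\E_{\alpha\delta_0}[e^{-\Y(\mu)}F]\to\N_0(e^{-\Y(\mu)}F)$ as $\alpha\to0$.

Write $\N_0^{(s)}=\N_0(\cdot\mid\Y(\R)=s)$ and $\hat H_x=p_{L^x}(D^x,s-\Y((-\infty,x]))/L^x$. Disintegrating with respect to $\Y(\R)$, we find that for a.e. $s$ and all rationals $0<a<x$,
$$\N_0^{(s)}=\frac{\hat H_x}{\hat H_a}\cdot\big(\N_0^{(s)}\otimes\mathbf P_a\big)\qquad\text{on }\f_x\cap\{x<R_a\}.$$
Fix such an $s$. As in Section \ref{sec:SDE}, Girsanov's theorem shows that under $\N_0^{(s)}$, in the filtration $(\f_x)$ and for $0<x<R$,
\begin{equation}\label{ISE}
\dd D^x=2\sqrt{L^x}\,\dd B_x+4L^x\,\frac{\partial_yp_{L^x}}{p_{L^x}}\big(D^x,\,s-\Y((-\infty,x])\big)\,\dd x .
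\end{equation}
We have $p_{c^3t}(c^2y,c^4s)=c^{-6}p_t(y,s)$. So \eqref{ISE} is invariant under the scaling that relates the measures $\N_0^{(s)}$, and it holds for $s=1$.

It remains to move the origin to $G$. By the re-rooting invariance of ISE (see \cite[Section 2.3]{CM}), the conditional density of $-G$ given $f$ is $f$. Fix $r>0$. The variable $G$ is $\f_0$-measurable. On the event $\{G+r>0\}$ we may therefore start \eqref{ISE} at level $G+r$, and $f$ solves the martingale problem for the stated equation from time $r$ on. The law of $f$ on this event has density $\int_0^rf(u)\,\dd u$ with respect to the law of $f$. This density is positive and depends only on $(f(u))_{u\le r}$. Removing it does not affect the martingale problem after time $r$, which completes the proof.
\end{proof}

\end{document}
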